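\documentclass[a4paper,10pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\setR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\XX}{{\boldsymbol{X}}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\Test}{\mathrm{Test}}
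\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\RCD}{RCD}

\begin{document}

\title{Regularity of Lagrangian flows over $\RCD^*(K,N)$ spaces\\ via the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bru\'e and Semola on the Lusin-Lipschitz regularity of flows of Sobolev vector fields over compact $\RCD^*(K,N)$ spaces. We follow the heat kernel, normalized by its values on the diagonal, along two trajectories, and we count how many times their distance changes scale. The argument uses no Green function and is the same in every dimension. It also shows that the Ahlfors regularity assumption can be dropped.
\end{abstract}

\tableofcontents

\section*{Introduction}

The $\RCD^*(K,N)$ condition describes metric measure spaces that behave like Riemannian manifolds with Ricci curvature at least $K$ and dimension at most $N$ (see \cite{AGS,EKS}). The vector fields available on such spaces usually satisfy only integral bounds on their derivatives \cite{Gigli}, so their flows lie outside the Cauchy-Lipschitz theory.

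In the Euclidean space, flows of Sobolev vector fields were constructed by DiPerna and Lions \cite{DL}, and Ambrosio \cite{A} introduced the notion of regular Lagrangian flow. Crippa and De Lellis \cite{CDL} proved that these flows are Lipschitz outside a set of small measure, with an explicit bound on the Lipschitz constant.

\paragraph*{}
Ambrosio and Trevisan \cite{AT} carried the existence and uniqueness theory over to metric measure spaces. The regularity result was then extended by Bru\'e and Semola \cite{BS} to compact $\RCD^*(K,N)$ spaces that are $n$-Ahlfors regular, meaning that balls of radius $r$ have measure comparable to $r^n$. Their idea is to differentiate along the flow the Green function $G$ of the Laplacian instead of the distance. Much of their proof deals with the singularity of $G$. One has to compare $G$ with $\dist^{2-n}$, regularize it, prove that the regularizations converge in $W^{1,p}$, estimate a singular integral and justify a chain rule. The result is then inserted in the logarithmic functional of \cite{CDL}, and the case $n=2$ is reached by taking a product with a circle.

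The same authors treated general $\RCD(K,N)$ spaces in \cite{BS2}, with regularity measured by the quasi-metric $1/G$. For noncollapsed spaces, Bru\'e, Deng and Semola \cite[Section 3]{BDS} integrate the differential inequality for $G$ directly along pairs of trajectories. This avoids the logarithmic functional, but still relies on the Green function estimates of \cite{BS2} and on an auxiliary Euclidean factor.

\paragraph*{}
In this note we reprove the main theorem of \cite{BS}, see Theorem \ref{thm:main} below, using in place of $G$ the bounded and continuous functions
\begin{equation}\label{eq:Theta}
\Theta_r(x,y):=\frac{p_{r^2}(x,y)}{p_{r^2}(x,x)+p_{r^2}(y,y)},
\end{equation}
where $p$ is the heat kernel. Each $\Theta_r$ only tells whether $\dist(x,y)$ is comparable to $r$ or much larger, but this is enough, because we may change $r$ as the trajectories separate. Besides the basic calculus, we quote only the doubling property, the Gaussian bounds for $p$ and its gradient, and a classical maximal inequality. No result of \cite{BS,BS2,BDS} is used.

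The normalization in \eqref{eq:Theta} cancels the volume of balls. Therefore Ahlfors regularity is not needed, and the constants depend only on $K$, $N$ and the diameter. We are not aware of an earlier statement of the estimate in this generality.

Several ingredients come from earlier work. The use of a kernel associated with the Laplacian, and the form of the maximal estimate, are due to \cite{BS}. The interpolation along the heat flow in Proposition \ref{prop:commutator} is that of the commutator lemma of Ambrosio and Trevisan \cite[Lemma 5.8]{AT}. It has recently been applied in \cite{BCDJ} to the logarithmic regularity of solutions of the Euclidean transport equation. The maximal function of the heat semigroup was used for Lusin-type estimates in \cite{ABT}, and arguments that control flows one scale at a time appear in \cite{KW}. Our contribution is the use of \eqref{eq:Theta}, together with the counting argument in the proof of Theorem \ref{thm:pointwise}.

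\paragraph*{}
Section \ref{sec:prelim} fixes the definitions and states the results that we quote. The proof occupies Sections \ref{sec:kernel}--\ref{sec:lusin}. In Section \ref{sec:comparison}, which is not needed for the proof, we match our statements with those of \cite{BS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Heat flow on RCD spaces}

We work on a compact $\RCD^*(K,N)$ space $(X,\dist,\meas)$ of diameter $D>0$, where $K\in\setR$, $1\le N<\infty$ and $\meas$ is a probability measure with full support. The letter $C$ stands for positive constants that depend only on $K$, $N$ and $D$ and may change from line to line.

We refer to \cite{AGS,Gigli} for the Hilbert space $W^{1,2}$, the objects $\abs{\nabla f}$ and $\nabla f\cdot\nabla h$, the Laplacian $\Delta$, and the heat flow $P_s=e^{s\Delta}$, which is a symmetric Markov semigroup. The class $\Test$ consists of the bounded $f\in D(\Delta)$ with $\abs{\nabla f}\in L^\infty$ and $\Delta f\in W^{1,2}$. Its elements have Lipschitz representatives, and $P_s$ maps $L^\infty$ into $\Test$ for $s>0$.

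We shall use the following three facts.

\begin{itemize}
\item[(i)] \emph{Doubling} (see \cite{EKS}). For all $x\in X$ and $r>0$ we have $\meas(B(x,2r))\le C\meas(B(x,r))$.

\item[(ii)] \emph{Gaussian bounds} (see \cite{Sturm} and \cite[Theorem 1.2, Corollary 1.2]{JLZ}). The semigroup has a symmetric kernel $p_s(x,y)$, continuous on $(0,\infty)\times X\times X$. For $0<s\le 2D^2$ it satisfies
\begin{equation}\label{eq:gauss}
\frac{e^{-\dist^2(x,y)/3s}}{C\meas(B(y,\sqrt s))}\le p_s(x,y)\le \frac{Ce^{-\dist^2(x,y)/5s}}{\meas(B(y,\sqrt s))}
\qquad\text{for all }x,y\in X,
\end{equation}
\begin{equation}\label{eq:gradgauss}
\sqrt s\,\abs{\nabla p_s(x,\cdot)}(y)\le \frac{Ce^{-\dist^2(x,y)/5s}}{\meas(B(y,\sqrt s))}
\qquad\text{for $\meas$-a.e. }x,y\in X.
\end{equation}

\item[(iii)] \emph{Maximal inequality} (see \cite[Chapter III]{Stein}, where it is proved for all symmetric Markov semigroups). For nonnegative $g\in L^2$, the function $g^*(x):=\sup_{s>0}\int p_s(x,y)g(y)\di\meas(y)$ satisfies
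\begin{equation}\label{eq:stein}
\norm{g^*}_{L^2}\le C\norm{g}_{L^2}.
\end{equation}
\end{itemize}

Since the kernel is bounded, $P_s$ maps $L^2$ into $L^\infty$. Hence $P_su$ and $\Delta P_su=P_{s/2}\Delta P_{s/2}u$ belong to $\Test$ for all $u\in L^2$ and $s>0$. By the spectral theorem $P_s$ is bounded from $L^2$ to $W^{1,2}$, and $s\mapsto P_su$ is a $C^1$ curve in $W^{1,2}$ for $s>0$.

\subsection{Vector fields and their flows}

Our definitions are those of \cite{BS}. A \emph{bounded vector field} $b$ is a linear map $f\mapsto b\cdot\nabla f$ from Lipschitz functions to measurable functions that obeys the Leibniz rule and satisfies $\abs{b\cdot\nabla f}\le\abs{b}\abs{\nabla f}$ for some $\abs{b}\in L^\infty$. It has divergence $\dive b\in L^2$ if $\int b\cdot\nabla f\di\meas=-\int f\dive b\di\meas$ for all Lipschitz $f$. In that case the Leibniz rule gives
\begin{equation}\label{eq:parts}
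\int (f\,b\cdot\nabla h+h\,b\cdot\nabla f)\di\meas=-\int fh\dive b\di\meas
\qquad\text{for all Lipschitz }f,h.
\end{equation}

\begin{definition}
Let $b$ be a bounded vector field with $\dive b\in L^2$. For $f,h\in\Test$ put
\[
\mathcal D_b(f,h):=\int\left(\Delta f\;b\cdot\nabla h+\Delta h\;b\cdot\nabla f-\dive b\;\nabla f\cdot\nabla h\right)\di\meas.
\]
The field $b$ has \emph{symmetric derivative in $L^2$} if there is a nonnegative $S\in L^2$ such that
\begin{equation}\label{eq:sym}
\abs{\mathcal D_b(f,h)}\le 2\int S\abs{\nabla f}\abs{\nabla h}\di\meas\qquad\text{for all }f,h\in\Test.
\end{equation}
The admissible $S$ of least norm is denoted by $\abs{\nabla_\sym b}$.
\end{definition}

A \emph{bounded time dependent vector field} is a family $(b_t)_{t\in[0,T]}$ of vector fields such that $\abs{b_t}(x)$ is essentially bounded on $[0,T]\times X$ and $b_t\cdot\nabla f(x)$ is measurable in $(t,x)$ for each Lipschitz $f$.

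\begin{definition}\label{def:RLF}
A Borel map $(t,x)\mapsto\XX_t(x)$ from $[0,T]\times X$ to $X$ is a \emph{regular Lagrangian flow} of $(b_t)$, with compressibility constant $L$, if:
\begin{itemize}
\item[1)] for each $x$, the curve $t\mapsto\XX_t(x)$ is continuous and starts at $x$;
\item[2)] $(\XX_t)_\#\meas\le L\meas$ for all $t\in[0,T]$;
\item[3)] given $f\in\Test$, for $\meas$-a.e. $x$ the function $t\mapsto f(\XX_t(x))$ is absolutely continuous, with derivative $(b_t\cdot\nabla f)(\XX_t(x))$ for a.e. $t$.
\end{itemize}
\end{definition}

Notice that $L\ge1$, because both measures in 2) have mass one.

\section{Regularity of the flow}

To motivate the argument, consider first the Euclidean case. There the starting point is the inequality
\[
\abs{b(x)-b(y)}\le c\abs{x-y}\left(M\abs{\nabla b}(x)+M\abs{\nabla b}(y)\right),
\]
where $M$ is the Hardy-Littlewood maximal operator. It bounds the time derivative of $\log\abs{\XX_t(x)-\XX_t(y)}$ by the sum of the maximal functions along the two trajectories. The same sum bounds, uniformly in $r$, the derivative of $\exp(-\abs{\XX_t(x)-\XX_t(y)}^2/4r^2)$, which is $2\Theta_r(\XX_t(x),\XX_t(y))$. We prove this second bound on $X$ and deduce from it the following result.

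\begin{theorem}\label{thm:main}
Let $(X,\dist,\meas)$ be a compact $\RCD^*(K,N)$ space of diameter $D$. Let $(b_t)_{t\in[0,T]}$ be a bounded time dependent vector field such that $\abs{\nabla_\sym b_t}$ and $\dive b_t$ belong to $L^1((0,T);L^2(X,\meas))$, and let $\XX$ be a regular Lagrangian flow of $(b_t)$ with compressibility constant $L$. Given $\eps>0$, there is a Borel set $E$ with $\meas(X\setminus E)<\eps$ such that
\[
\dist(\XX_t(x),\XX_t(y))\le C\exp\left\{\frac{C\sqrt L}{\sqrt\eps}\int_0^T\norm{\abs{\nabla_\sym b_s}+\abs{\dive b_s}}_{L^2}\di s\right\}\dist(x,y)
\]
for all $x,y\in E$ and all $t\in[0,T]$, where $C=C(K,N,D)$.
\end{theorem}

Since $\sqrt L\le L$, this contains the estimate proved in \cite{BS} for Ahlfors regular spaces. Theorem \ref{thm:pointwise} below is a more precise, pointwise version.

\subsection{The normalized heat kernel}\label{sec:kernel}

For $0<r\le D$ we write $w_r(x):=p_{r^2}(x,x)$, so that $\Theta_r(x,y)=p_{r^2}(x,y)/(w_r(x)+w_r(y))$. The next lemma puts the Gaussian bounds in the form that we need.

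\begin{lemma}\label{lem:kernel}
There is $C_0=C_0(K,N,D)$ such that, for $0<r\le D$ and $x,y\in X$,
\begin{equation}\label{eq:Thetabounds}
C_0^{-1}e^{-\dist^2(x,y)/3r^2}\le\Theta_r(x,y)\le C_0e^{-\dist^2(x,y)/5r^2}.
\end{equation}
Moreover, for every $u\in L^\infty$ we have, $\meas$-a.e.,
\begin{align}
P_{2s}\abs{u}&\le C\int\abs{u}w_r\di\meas &&\text{if } r^2/2\le s\le r^2,\label{eq:sup}\\
\abs{P_su}+\sqrt s\abs{\nabla P_su}+s\abs{\Delta P_su}&\le CP_{2s}\abs{u} &&\text{if } 0<s\le D^2.\label{eq:dom}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:gauss} with $x=y$, the quantity $w_r(y)$ is comparable to $1/\meas(B(y,r))$. Thus \eqref{eq:gauss} gives
\[
C^{-1}w_r(y)e^{-\dist^2(x,y)/3r^2}\le p_{r^2}(x,y)\le Cw_r(y)e^{-\dist^2(x,y)/5r^2}.
\]
Adding the same inequalities with $x$ and $y$ exchanged, we get \eqref{eq:Thetabounds}. If $r^2\le 2s\le2r^2$, then \eqref{eq:gauss} also gives $p_{2s}(x,y)\le Cw_r(y)$, whence \eqref{eq:sup}.

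By the upper bounds in \eqref{eq:gauss} and \eqref{eq:gradgauss}, doubling, and the lower bound in \eqref{eq:gauss},
\[
p_s(x,y)+\sqrt s\abs{\nabla p_s(x,\cdot)}(y)\le\frac{Ce^{-\dist^2(x,y)/6s}}{\meas(B(y,\sqrt{2s}))}\le Cp_{2s}(x,y).
\]
Since $P_su=\int u(x)p_s(x,\cdot)\di\meas(x)$ as a Bochner integral in $W^{1,2}$, this bounds the first two terms in \eqref{eq:dom}. The bound for the third follows from that for the second, because for every $\psi\in L^\infty$
\[
\abs{\int\psi\,\Delta P_su\di\meas}=\abs{\int\nabla P_{s/2}\psi\cdot\nabla P_{s/2}u\di\meas}
\le\frac Cs\int P_s\abs{\psi}\,P_s\abs{u}\di\meas=\frac Cs\int\abs{\psi}P_{2s}\abs{u}\di\meas.\qedhere
\]
\end{proof}

\subsection{A maximal estimate for the commutator}

The following proposition is the only place where the symmetric derivative is used.

\begin{proposition}\label{prop:commutator}
Let $b$ be a bounded vector field with divergence and symmetric derivative in $L^2$, and set $g:=\abs{\nabla_\sym b}+\abs{\dive b}$. Let $0<r\le D$ and $\tau:=r^2$. Then, for all nonnegative $u,v\in L^\infty$,
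\[
\abs{\int(u\,b\cdot\nabla P_\tau v+v\,b\cdot\nabla P_\tau u)\di\meas}\le C\left(I(u,v)+I(v,u)\right),
\]
where $I(u,v):=\int ug^*\di\meas\int vw_r\di\meas$.
\end{proposition}

\begin{proof}
For $0\le s\le\tau/2$ let
\[
\Phi_{u,v}(s):=\int P_su\;b\cdot\nabla P_{\tau-s}v\di\meas.
\]
We have to estimate $\Phi_{u,v}(0)+\Phi_{v,u}(0)$. Since $b$ is bounded, $\Phi_{u,v}$ is continuous on $[0,\tau/2]$ and $C^1$ on $(0,\tau/2]$. Write $f=P_su$ and $h=P_{\tau-s}v$. Applying \eqref{eq:parts} to $f$ and $\Delta h$, we find
\[
\Phi_{u,v}'(s)=\int(\Delta f\;b\cdot\nabla h-f\,b\cdot\nabla\Delta h)\di\meas
=\mathcal D_b(f,h)+\int\dive b\,(\nabla f\cdot\nabla h+f\Delta h)\di\meas.
\]
We use \eqref{eq:sym}, then \eqref{eq:dom} with $s\le\tau/2\le\tau-s$, and then \eqref{eq:sup} for $v$:
\begin{align*}
\abs{\Phi'_{u,v}(s)}&\le\int g\left(2\abs{\nabla f}\abs{\nabla h}+f\abs{\Delta h}\right)\di\meas
\le\frac{C}{\sqrt{s\tau}}\int g\,P_{2s}u\,P_{2(\tau-s)}v\di\meas\\
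&\le\frac{C}{\sqrt{s\tau}}\int u\,P_{2s}g\di\meas\int vw_r\di\meas\le\frac{C}{\sqrt{s\tau}}\,I(u,v).
\end{align*}
Integration in $s$ gives $\abs{\Phi_{u,v}(0)-\Phi_{u,v}(\tau/2)}\le CI(u,v)$, and the same holds with $u$ and $v$ exchanged. Finally, \eqref{eq:parts} and the bound $P_{\tau/2}v\le CP_\tau v\le C\int vw_r\di\meas$ yield
\[
\abs{\Phi_{u,v}(\tau/2)+\Phi_{v,u}(\tau/2)}=\abs{\int\dive b\;P_{\tau/2}u\,P_{\tau/2}v\di\meas}\le CI(u,v).
\]
The sum of these three inequalities is the claim.
\end{proof}

\subsection{The Lusin-Lipschitz estimate}\label{sec:lusin}

From now on $(b_t)$ and $\XX$ are as in Theorem \ref{thm:main}. We fix a Borel representative of $g_t:=\abs{\nabla_\sym b_t}+\abs{\dive b_t}$ on $[0,T]\times X$ and set
\[
\ell_t(x):=g_t^*(\XX_t(x)),\qquad H(x):=\int_0^T\ell_t(x)\di t.
\]
Minkowski's inequality, condition 2) in Definition \ref{def:RLF} and \eqref{eq:stein} give
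\begin{equation}\label{eq:H}
\norm{H}_{L^2}\le C\sqrt L\int_0^T\norm{g_t}_{L^2}\di t.
\end{equation}

We dispose of all the exceptional initial points at once. On the set $\{H<\infty\}$, which has full measure, consider the Borel map
\[
\Gamma(x):=(\XX_\cdot(x),\ell_\cdot(x))\in Y:=C([0,T];X)\times L^1(0,T).
\]
Let $X'$ be the preimage under $\Gamma$ of the support of $\Gamma_\#\meas$. Since the metric space $Y$ is separable, $X'$ is a Borel set of full measure. By definition, if $x\in X'$, every ball of $Y$ centred at $\Gamma(x)$ has a preimage of positive measure.

\begin{lemma}\label{lem:flow}
There is $C_1=C_1(K,N,D)$ such that, for all $x,y\in X'$ and $0<r\le D$, the function $t\mapsto\Theta_r(\XX_t(x),\XX_t(y))$ is absolutely continuous and
\begin{equation}\label{eq:key}
\abs{\frac{\di}{\di t}\Theta_r(\XX_t(x),\XX_t(y))}\le C_1\left(\ell_t(x)+\ell_t(y)\right)\qquad\text{for a.e. }t\in(0,T).
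\end{equation}
\end{lemma}

\begin{proof}
Put $\tau=r^2$. We claim that, for all $x,y\in X'$, \emph{possibly equal}, and all $0\le t_1<t_2\le T$,
\begin{equation}\label{eq:claim}
\abs{\Big[p_\tau(\XX_t(x),\XX_t(y))\Big]_{t=t_1}^{t=t_2}}\le C\int_{t_1}^{t_2}\big(\ell_t(x)w_r(\XX_t(y))+\ell_t(y)w_r(\XX_t(x))\big)\di t.
\end{equation}

We first prove an averaged version. Let $U,V\subset X$ be Borel sets of positive measure. Let $u_t$ and $v_t$ be the densities of the images under $\XX_t$ of the normalized restrictions of $\meas$ to $U$ and $V$. They are bounded uniformly in $t$. For $\psi\in L^2$, condition 3) in Definition \ref{def:RLF} with $f=P_{\tau/2}\psi$ gives
\[
\int\psi\,(P_{\tau/2}u_{t_2}-P_{\tau/2}u_{t_1})\di\meas=\int_{t_1}^{t_2}\int u_t\,b_t\cdot\nabla P_{\tau/2}\psi\di\meas\di t.
\]
The inner integral on the right is a linear functional of $\psi\in L^2$, whose norm is essentially bounded in $t$. Hence $t\mapsto P_{\tau/2}u_t$ is a Lipschitz curve in the separable Hilbert space $L^2$, and for a.e. $t$ its derivative represents this functional. The same is true for $v_t$. By the product rule, the function
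\[
F(t):=\int P_{\tau/2}u_t\,P_{\tau/2}v_t\di\meas=\fint_U\fint_Vp_\tau(\XX_t(x'),\XX_t(y'))\di\meas(y')\di\meas(x')
\]
is Lipschitz, and for a.e. $t$
\[
F'(t)=\int(u_t\,b_t\cdot\nabla P_\tau v_t+v_t\,b_t\cdot\nabla P_\tau u_t)\di\meas.
\]
Proposition \ref{prop:commutator} therefore yields
\[
\abs{F(t_2)-F(t_1)}\le C\fint_U\fint_V\int_{t_1}^{t_2}\big(\ell_t(x')w_r(\XX_t(y'))+\ell_t(y')w_r(\XX_t(x'))\big)\di t\di\meas(y')\di\meas(x').
\]
Since $p_\tau$ is continuous, the quantities averaged over $U\times V$ on the two sides are continuous functions of $(\Gamma(x'),\Gamma(y'))\in Y\times Y$. Take for $U$ and $V$ the preimages under $\Gamma$ of the balls of radius $\delta$ centred at $\Gamma(x)$ and $\Gamma(y)$. Letting $\delta\to0$, we obtain \eqref{eq:claim}.

Now set $\alpha(t):=p_\tau(\XX_t(x),\XX_t(y))$ and $\beta(t):=w_r(\XX_t(x))+w_r(\XX_t(y))>0$. By \eqref{eq:claim} for the pairs $(x,y)$, $(x,x)$ and $(y,y)$, these functions are absolutely continuous and
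\[
\abs{\alpha'(t)}+\abs{\beta'(t)}\le C\left(\ell_t(x)+\ell_t(y)\right)\beta(t)\qquad\text{for a.e. }t.
\]
As $0<\alpha/\beta\le C_0$ by \eqref{eq:Thetabounds}, the quotient rule gives \eqref{eq:key}.
\end{proof}

It remains to count the changes of scale.

\begin{theorem}\label{thm:pointwise}
Under the assumptions of Theorem \ref{thm:main}, for all $x,y\in X'$ and all $t\in[0,T]$,
\[
\dist(\XX_t(x),\XX_t(y))\le C\exp\left\{C\int_0^t\left(\ell_s(x)+\ell_s(y)\right)\di s\right\}\dist(x,y).
\]
\end{theorem}

\begin{proof}
Let $\kappa:=e^{-1/3}/(2C_0)$ and choose $\Lambda>1$ with $C_0e^{-\Lambda^2/5}\le\kappa$. By \eqref{eq:Thetabounds}, we have $\Theta_r\ge2\kappa$ on pairs of points at distance $r$, and $\Theta_r\le\kappa$ on pairs at distance $\Lambda r$.

Consider the continuous function $\rho(s):=\dist(\XX_s(x),\XX_s(y))$. We may assume that $\rho(t)\ge\rho(0)>0$. Let $k\ge0$ be the integer such that
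\[
\Lambda^k\rho(0)\le\rho(t)<\Lambda^{k+1}\rho(0).
\]
For $0\le j\le k$, let $t_j$ be the first time at which $\rho$ equals $\Lambda^j\rho(0)$, so that $0=t_0<\dots<t_k\le t$. For $j<k$ take $r=\rho(t_j)$. The function $\Theta_r(\XX_s(x),\XX_s(y))$ drops by at least $\kappa$ between $s=t_j$ and $s=t_{j+1}$, so Lemma \ref{lem:flow} gives
\[
\kappa\le C_1\int_{t_j}^{t_{j+1}}\left(\ell_s(x)+\ell_s(y)\right)\di s.
\]
Summing over $j$, we get $k\le C_1\kappa^{-1}\int_0^t(\ell_s(x)+\ell_s(y))\di s$. Since $\rho(t)\le\Lambda e^{k\log\Lambda}\rho(0)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E:=\{x\in X':H(x)\le\norm{H}_{L^2}/\sqrt\eps\}$. Chebyshev's inequality gives $\meas(X\setminus E)<\eps$, and the estimate on $E$ follows from Theorem \ref{thm:pointwise} and \eqref{eq:H}.
\end{proof}

\subsection{Comparison with the original statements}\label{sec:comparison}

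The numbers of the theorems of \cite{BS} below refer to the arXiv version.

\begin{remark}
For $n$-Ahlfors regular spaces with $2<n\le N$, Theorems 3.10 and 3.11 of \cite{BS} are phrased in terms of
\[
Q^*(x):=\sup_{0\le t\le T}\,\sup_{0<r\le D}\fint_{B(x,r)}\log\left(1+\frac1A\left(\frac{\dist(\XX_t(x),\XX_t(y))}{r}\right)^{n-2}\right)\di\meas(y),
\]
where $A\ge1$ depends on the space. They can be recovered as follows. By Theorem \ref{thm:pointwise}, the integrand is at most $C(1+H(x)+H(y))$ when $x,y\in X'$. Thus $Q^*\le C(1+H+MH)$ a.e., and the Hardy-Littlewood inequality and \eqref{eq:H} give
\[
\norm{Q^*}_{L^2}\le C\left(1+\sqrt L\int_0^T\norm{g_t}_{L^2}\di t\right).
\]
Next, let $x\ne y$ be arbitrary and put $r=\dist(x,y)$. The set $B(x,r)\cap B(y,r)$ contains the ball of radius $r/2$ around a midpoint of $x$ and $y$. By doubling, it contains a point at which the integrands for $x$ and for $y$ add up to at most $C(Q^*(x)+Q^*(y))$. The triangle inequality through the image of this point gives $\dist(\XX_t(x),\XX_t(y))\le ce^{c(Q^*(x)+Q^*(y))}\dist(x,y)$, with $c$ depending also on $n$ and $A$.
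\end{remark}

\begin{remark}
The summary statement \cite[Theorem 3.2]{BS} displays $\int_0^t$ in the exponent, while Theorems 3.10 and 3.11, which prove it, give $\int_0^T$, as we do. Applying Theorem \ref{thm:main} on $[0,t]$, we obtain the bound with $\int_0^t$ on a set $E$ that depends on $t$. This dependence cannot be removed if the constants are to be independent of $b$, as the following example shows.

Let $\Sigma$ be the unit tangent bundle of a closed hyperbolic surface, with the Sasaki metric, and let $Z$ be the generator of the geodesic flow $\varphi_a$. Then $\dive Z=0$ and $\norm{\di\varphi_a}\ge e^a$ at every point. Take $X=\Sigma\times\mathbb T^3$, with its normalized volume, and $T=1$. Divide $\mathbb T^3$ into $J=k^3$ cubes $R_j$ of side $1/k$, and let $R_j'$ be the open concentric cubes of half the side. Choose $\chi_j\in C_c^\infty(R_j)$ with $0\le\chi_j\le1$, $\chi_j=1$ on $R_j'$ and $\abs{\nabla\chi_j}\le ck$, where $c$ denotes constants independent of $j$ and $k$. Set
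\[
b_t(\sigma,\theta):=J2^j\chi_j(\theta)Z(\sigma)\qquad\text{for }(j-1)/J<t\le j/J.
\]
Then $\dive b_t=0$, $L=1$ and $\int_0^{j/J}\norm{\nabla b_t}_{L^2}\di t\le c2^jk^{-1/2}$. Moreover $\XX_{j/J}=\varphi_{2^j}\times\mathrm{id}$ on $\Sigma\times R_j'$. The sets $\Sigma\times R'_j$ with $j>J/2$ have total measure at least $1/16$. So, if $\meas(X\setminus E)<1/16$, one of them contains a density point of $E$. For that $j$, the Lipschitz constant of $\XX_{j/J}$ on $E$ is at least $\exp(2^j)$. When $k$ is large, this exceeds the value $c\exp\{c(2^jk^{-1/2}+1)\}$ that a bound with $\int_0^t$ would give.
\end{remark}

\end{document}
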